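\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ub}{\underline{u}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\Kb}{\underline{K}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\bb}{\underline{\beta}}
\newcommand{\pg}{\mathbf{g}}
\newcommand{\pchi}{\boldsymbol{\chi}}
\newcommand{\pal}{\boldsymbol{\alpha}^F}
\newcommand{\pnab}{\boldsymbol{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dual}{{}^{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
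\DeclareMathOperator{\curl}{curl}

\title{A conformal proof of trapped surface formation\\ for the Einstein--Yang--Mills system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the semi-global existence and trapped surface formation theorems of Athanasiou, Mondal and Yau for the Einstein--Yang--Mills system. No symmetry is assumed, and the estimates are uniform up to past null infinity. We rescale the metric by a conformal factor which is itself an optical function. The Hessians of the two optical functions, the Weyl tensor, the Yang--Mills curvature and its derivative then satisfy a regular first order system, with both null coordinates in bounded intervals. One gauge-invariant energy estimate controls all the unknowns together. Elliptic estimates, decay weights and separate estimates for the individual null components are not needed.
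\end{abstract}

\section{Introduction}

We consider the Einstein--Yang--Mills (E-Y-M) system for a $(3+1)$-dimensional Lorentzian manifold $(\mathcal M,\pg)$ and a connection with compact structure group and curvature $F$:
\begin{equation}\label{EYM}
\mathrm{Ric}[\pg]=T[\pg],\qquad \mathbf D^\mu F_{\mu\nu}=0,\qquad
T[\pg]_{\mu\nu}=\langle F_{\mu\lambda},F_\nu{}^{\lambda}\rangle-\tfrac14\pg_{\mu\nu}\langle F_{\kappa\lambda},F^{\kappa\lambda}\rangle .
\end{equation}
Athanasiou, Mondal and Yau \cite{AMY} showed that incoming gravitational and Yang--Mills radiation can form a trapped surface. Our purpose is to prove their result by a simpler method.

\subsection{Historical background}

A closed spacelike surface is \emph{trapped} if both of its future null expansions are negative at every point. By Penrose's theorem \cite{Pen}, such a surface forces geodesic incompleteness when the null energy condition holds and there is a non-compact Cauchy hypersurface. Christodoulou \cite{Chr} proved that trapped surfaces form in vacuum without symmetry. Klainerman and Rodnianski \cite{KR} shortened the proof by a different scaling of angular derivatives. An and Luk \cite{AL} found a scale-critical criterion, which An \cite{An} reproved from past null infinity using the signature for decay rates. Chen and Klainerman \cite{ChenK} gave a proof in a finite region based on a geodesic foliation.

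A second line of work rescales the problem before estimating it. Reiterer and Trubowitz \cite{RT} obtained Christodoulou's theorem from a symmetric hyperbolic system and an anisotropic scaling. Recently Carruth \cite{Car} used a radial boost to derive vacuum trapped surface formation in a finite region from local small-data theory. These two papers are the closest to ours in spirit.

\subsection{Yang--Mills}

An's method was extended to Maxwell fields in \cite{AnAth}, to Yang--Mills fields in \cite{AMY}, and to charged scalar fields in \cite{SW}. With matter, the Bianchi equations contain a derivative of $F$. These works therefore estimate $F$ and the Ricci coefficients at one order above the Weyl curvature, by means of renormalized quantities and elliptic systems on the spheres. Each null component also carries its own weight, and borderline terms must be treated in a particular order.

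The non-abelian theory has a further feature. For the data considered below, the commutator of the outgoing null derivative with the usual angular derivative $|u|\pnab$ contains a Lie bracket with $|u|\pal$, which has size $a^{1/2}\gg1$. We shall commute with $a^{-1/2}|u|\pnab$ instead, so that this bracket is bounded.

\subsection{Main Results}

The notation is recalled in Section \ref{setup}. Boldface symbols refer to the physical metric $\pg$, and all derivatives of Lie algebra valued tensors are gauge covariant.

\begin{theorem}[Semi-global existence]\label{main1}
Fix the structure group and $\II>0$. There is $a_0=a_0(\II)$ with the following property. Let $a\ge a_0$ and $u_\infty<-a/4$. Consider smooth characteristic data for \eqref{EYM} on $H_{u_\infty}\cup\Hb_0$, with $\Omega=1$, such that
\begin{enumerate}
\item[1)] $\displaystyle\sup_{0\le\ub\le1}\ \sum_{i\le10,\ m\le1}\big\|\pnab_4^m(|u_\infty|\pnab)^i(\hat\pchi,\pal)\big\|_{L^2(S_{u_\infty,\ub})}\le\II a^{1/2}$;
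\item[2)] the data on $\Hb_0$ are trivial: the metric, the Ricci coefficients, the curvature and $F$ take their Minkowskian values there.
\end{enumerate}
Then \eqref{EYM} has a smooth solution in double null gauge, unique up to Yang--Mills gauge transformations, in the region
\[\DD=\{u_\infty\le u\le-a/4,\ 0\le\ub\le1\}.\]
\end{theorem}

\begin{theorem}[Formation of trapped surfaces]\label{main2}
Suppose in addition that
\begin{enumerate}
\item[3)] $\displaystyle\int_0^1|u_\infty|^2\big(|\hat\pchi|^2+|\pal|^2\big)(u_\infty,\ub,\theta)\,d\ub\ge a$ for every $\theta\in\mathbb S^2$.
\end{enumerate}
Then $S_{-a/4,1}$ is trapped.
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{AMY}. There the bounds are imposed for $i\le N+7$ with $N\ge3$ and for $m\le3$, and the shear is measured in $|u_\infty|\,\|\cdot\|_{L^\infty}$. This norm dominates the $L^2$ norm, since the Raychaudhuri equation gives $\mathrm{Area}(S_{u_\infty,\ub})\lesssim u_\infty^2$. The factor $|u_\infty|$ is omitted in the displayed hypothesis on $\hat\pchi$ in \cite{AMY}, but it is present in the initial norms used there. It cannot be dropped: a shear of size $a^{1/2}$ would make $\tr\pchi$ blow up on $H_{u_\infty}$ itself.
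\end{remark}

The proof uses the metric $g=(a/u^2)\pg$ and the optical functions $s=a/|u|\in(0,4]$ and $v=\ub\in[0,1]$. Since the conformal factor has a null gradient, the Schouten tensor of $g$ equals $-s^{-1}D^2s$ up to a matter term. The same Hessian, together with $D^2v$, contains all the Ricci coefficients. This leads to a closed system with no negative power of $s$. The tensor $DF$ is one of its unknowns, so that everything can be estimated at the same order of differentiability. The spheres of $g$ have radius about $a^{1/2}$, and we use norms localized at unit scale on them.

The rescaled Weyl tensor and the use of $DF$ as an unknown come from Friedrich's conformal Einstein--Yang--Mills equations \cite{Fr}. Our system is a specialization of these to an optical conformal factor. Uniformly local norms go back to Kato \cite{Kato}, and related angular localizations occur in \cite{KR,RT,Car}. The linear energy estimate is of the type used in \cite{KR,CCW}, the signature count is from \cite{CK}, and the final focusing argument is Christodoulou's. What we add is the conformal gauge, and a choice of variables \eqref{X} for which the whole commuted system reduces to the pointwise inequality \eqref{key}. No estimate from \cite{AMY} is used. The only existence theory we quote is the classical local one, Theorem \ref{local}.

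\section{Setup}\label{setup}

\subsection{The double null gauge}

We use coordinates $(u,\ub,\theta)$ in which
\[
\pg=-2\Omega^2(du\otimes d\ub+d\ub\otimes du)+\boldsymbol\gamma_{AB}(d\theta^A-\mathbf b^Adu)\otimes(d\theta^B-\mathbf b^Bdu),
\]
with $\Omega=1$ on $H_{u_\infty}\cup\Hb_0$ and $\mathbf b=0$ on $\Hb_0$. Here $H_u$ and $\Hb_{\ub}$ are the level sets of $u$ and $\ub$, and $S_{u,\ub}=H_u\cap\Hb_{\ub}$. The sphere $S_{u,0}$ is round of radius $|u|$. Let $\mathbf e_3=\Omega^{-1}(\partial_u+\mathbf b)$ and $\mathbf e_4=\Omega^{-1}\partial_{\ub}$. The second fundamental forms of the spheres with respect to $\mathbf e_4$ and $\mathbf e_3$ are $\pchi$ and $\underline\pchi$. A hat denotes the trace-free part, and $\pal$ is the restriction of $F(\cdot,\mathbf e_4)$ to the spheres. The operators $\pnab$ and $\pnab_4$ are the projections of $\mathbf D$ to the spheres. The Lie algebra carries an invariant inner product, so all norms below are gauge invariant.

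\subsection{The conformal metric}

Set
\begin{equation}\label{scaling}
\eps=a^{-1/2},\qquad\delta=\eps^{1/4},\qquad s=\frac a{|u|},\qquad v=\ub,\qquad g=\eps^2s^2\,\pg .
\end{equation}
Then $\DD=\{s_0\le s\le4,\ 0\le v\le1\}$ with $s_0=a/|u_\infty|>0$, and
\[
g=-2\Omega^2(ds\otimes dv+dv\otimes ds)+\gamma_{AB}(d\theta^A-b^Ads)\otimes(d\theta^B-b^Bds).
\]
On $\{v=0\}$ we have $b=0$ and $\gamma=\gamma_0$, the round metric of radius $\eps^{-1}$. We use the null frame
\[
e_3=\Omega^{-1}(\partial_s+b)=-2\Omega\,Dv,\qquad e_4=\Omega^{-1}\partial_v=-2\Omega\,Ds,
\]
completed by a $\gamma$-orthonormal pair $e_1,e_2$. From now on $D$, $\nabla$, $\nabla_3$, $\nabla_4$, $\chi$, $\chib$ and all norms refer to $g$ and this frame. Tensors tangent to the spheres are called horizontal. We write $\phi*\phi'$ for a linear combination, with numerical coefficients, of contractions formed with the metric, the volume form, and the inner product or bracket of the Lie algebra.

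With $W$ the Weyl tensor of $g$, our unknowns are
\begin{equation}\label{unknowns}
K=\frac{D^2s}{\eps s},\qquad\Kb=\frac{D^2v}{\eps},\qquad\Psi=\frac{W}{\eps s},\qquad F,\qquad G_{\lambda\mu\nu}=\delta^2D_\lambda F_{\mu\nu}.
\end{equation}
The eikonal equations give $K(e_4,\cdot)=0$ and $\Kb(e_3,\cdot)=0$. Differentiating $g(Ds,Dv)=-\frac12\Omega^{-2}$ and the formulae for $e_3,e_4$, we find
\begin{equation}\label{conn}
\begin{aligned}
e_\lambda(\log\Omega)&=-\tfrac12\eps\Omega\,(sK_{3\lambda}+\Kb_{4\lambda}),&\qquad g(D_\lambda e_4,e_3)&=\eps\Omega\,(\Kb_{4\lambda}-sK_{3\lambda}),\\
g(D_\lambda e_4,e_A)&=-2\eps s\Omega K_{\lambda A},& g(D_\lambda e_3,e_A)&=-2\eps\Omega\Kb_{\lambda A}.
\end{aligned}
\end{equation}
Thus every Ricci coefficient of $g$ carries a factor $\eps$. We denote the horizontal part of $K$ by $k$, so that $\chi=-2\eps s\Omega k$.

The null components of $\Psi$ and $F$ are
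\begin{gather*}
\alpha_{AB}=\Psi_{A4B4},\quad\beta_A=\tfrac12\Psi_{A434},\quad\rho=\tfrac14\Psi_{3434},\quad\sigma=\tfrac14\dual\Psi_{3434},\quad\bb_A=\tfrac12\Psi_{A334},\quad\ab_{AB}=\Psi_{A3B3},\\
\alpha^F_A=F_{A4},\qquad\rho^F=\tfrac12F_{34},\qquad\sigma^F=F_{12},\qquad\ab^F_A=F_{A3}.
\end{gather*}
We put $F'=(\rho^F,\sigma^F,\ab^F)$. The conformal factor is constant on each $H_u$. Hence, in the respective orthonormal frames,
\begin{equation}\label{dictionary}
\pchi=\chi,\qquad\pal=\eps s\,\alpha^F,\qquad|u|\pnab=\eps^{-1}\nabla,\qquad\pnab_4=\nabla_4 .
\end{equation}
Since the physical area element is $(\eps s)^{-2}$ times that of $\gamma$, hypothesis 1) gives
\begin{equation}\label{hyp}
\|\nabla_4^m\nabla^i(\hat k,\alpha^F)\|_{L^2(\gamma)}\lesssim\eps^{i-1}\qquad\text{on }\{s=s_0\},\quad i\le10,\ m\le1 .
\end{equation}
Unless stated otherwise, $C$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on $\II$ and the structure group. We always take $a$ large.

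\subsection{The E-Y-M system in the conformal metric}

Our conventions are $[D_\kappa,D_\lambda]\xi_\mu=R_{\kappa\lambda\mu\nu}\xi^\nu$ and
\[(P\wedge g)_{\kappa\lambda\mu\nu}=P_{\kappa\mu}g_{\lambda\nu}+P_{\lambda\nu}g_{\kappa\mu}-P_{\kappa\nu}g_{\lambda\mu}-P_{\lambda\mu}g_{\kappa\nu}.\]
Write $T=T[g]=F*F$.

\begin{proposition}\label{tensor}
A solution of \eqref{EYM} satisfies
\begin{equation}\label{R}
R=\eps\big(s\Psi-K\wedge g+\tfrac12\eps s^2\,T\wedge g\big)
\end{equation}
and
\begin{align}
D_\kappa K_{\lambda\mu}-D_\lambda K_{\kappa\mu}&=\big(\Psi+\tfrac12\eps s\,T\wedge g\big)_{\kappa\lambda\mu\nu}D^\nu s,\label{eK}\\
D_\kappa\Kb_{\lambda\mu}-D_\lambda\Kb_{\kappa\mu}&=\eps^{-1}R_{\kappa\lambda\mu\nu}D^\nu v,\label{eKb}\\
D^\nu\Psi_{\kappa\lambda\mu\nu}&=\delta^2s\,F*G+\eps\,ds*F*F,\label{ePsi}\\
D^\mu F_{\mu\nu}=D^\mu\dual F_{\mu\nu}&=0,\label{eF}\\
D^\mu G_{\lambda\mu\nu},\ \ D^\mu\dual G_{\lambda\mu\nu}&=\delta^2(R*F+F*F),\label{eG}
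\end{align}
where the dual of $G$ is taken in its last two indices.
\end{proposition}

\begin{proof}
Let $\Theta=\eps s$. The Schouten tensors $\mathbf P$ of $\pg$ and $P$ of $g$ are related by
\[\mathbf P=P+\Theta^{-1}D^2\Theta-\tfrac12\Theta^{-2}g(D\Theta,D\Theta)\,g .\]
The last term vanishes because $s$ is optical. Since $T$ is trace-free, $\mathbf P=\frac12T[\pg]=\frac12\Theta^2T$. Hence $P=-\eps K+\frac12\eps^2s^2T$, and $R=W+P\wedge g$ is \eqref{R}.

The Ricci identity for $dv$ is \eqref{eKb}. The one for $ds$ reads
\[
s(D_\kappa K_{\lambda\mu}-D_\lambda K_{\kappa\mu})+D_\kappa s\,K_{\lambda\mu}-D_\lambda s\,K_{\kappa\mu}=\eps^{-1}R_{\kappa\lambda\mu\nu}D^\nu s .
\]
As $K(Ds,\cdot)=0$, we have $-(K\wedge g)_{\kappa\lambda\mu\nu}D^\nu s=D_\kappa s\,K_{\lambda\mu}-D_\lambda s\,K_{\kappa\mu}$. The terms without a factor $s$ therefore cancel, and division by $s$ gives \eqref{eK}.

The Bianchi identity and the conformal covariance of the divergence of the Weyl tensor give
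\[D^\nu\Psi_{\kappa\lambda\mu\nu}=\Theta^{-1}(\mathbf D_\lambda\mathbf P_{\kappa\mu}-\mathbf D_\kappa\mathbf P_{\lambda\mu}).\]
Here $\mathbf D\mathbf P=D\mathbf P+s^{-1}ds*\mathbf P=\eps^2(s^2F*DF+s\,ds*F*F)$, which proves \eqref{ePsi}. The Yang--Mills equations are conformally invariant, which gives \eqref{eF}. Differentiating \eqref{eF} and commuting the two derivatives gives \eqref{eG}.
\end{proof}

\subsection{The null decomposition}

For a list $X=(\varphi,\psi)$ of horizontal tensors, consider operators of the form
\begin{equation}\label{L}
\LL X=\Omega\,\big(\nabla_3\varphi-B^A\nabla_A\psi,\ \ \nabla_4\psi-(B^A)^{\mathsf T}\nabla_A\varphi\big),
\end{equation}
where $B$ is built from $\gamma$ and its area form with numerical coefficients. In particular $B$ is parallel.

Up to Ricci coefficient terms and components of the right-hand side, the null components of \eqref{ePsi} are the familiar four pairs \cite[Chapter 7]{CK}
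\begin{equation}\label{pairs}
\begin{aligned}
\nabla_3\alpha&=\nabla\hat\otimes\beta,&\nabla_4\beta&=\dv\alpha,\\
\nabla_3\beta&=\nabla\rho+\dual\nabla\sigma,&\nabla_4(\rho,\sigma)&=(\dv\beta,-\curl\beta),\\
\nabla_3(\rho,\sigma)&=(-\dv\bb,-\curl\bb),\qquad&\nabla_4\bb&=-\nabla\rho+\dual\nabla\sigma,\\
\nabla_3\bb&=-\dv\ab,&\nabla_4\ab&=-\nabla\hat\otimes\bb,
\end{aligned}
\end{equation}
where $(\nabla\hat\otimes\beta)_{AB}=\nabla_A\beta_B+\nabla_B\beta_A-\gamma_{AB}\dv\beta$. They have the form \eqref{L} with
\[\varphi=(\alpha/\sqrt2,\beta,\rho,\sigma,\bb),\qquad\psi=(\beta,\rho,\sigma,\bb,\ab/\sqrt2).\]
Some components are thus listed twice. The null components of \eqref{eF} are the two middle pairs of \eqref{pairs}, with $(\alpha^F,\rho^F,\sigma^F,\ab^F)$ in place of $(\beta,\rho,\sigma,\bb)$. For $F$ we therefore take $\varphi=(\alpha^F,\rho^F,\sigma^F)$ and $\psi=F'$. The same applies to \eqref{eG}, the first index of $G$ being passive.

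Finally, take $\kappa=4$ in \eqref{eK} and $\kappa=3$ in \eqref{eKb}. Since $K(e_4,\cdot)=\Kb(e_3,\cdot)=0$, the second term on each left-hand side consists only of Ricci coefficient terms. We obtain transport equations for $K$ along $e_4$ and for $\Kb$ along $e_3$. We include $K$ in $\psi$ and $\Kb$ in $\varphi$, with $B=0$.

Let $\Phi=(K,\Kb,\Psi)$ and $U=(\Phi,F,G)$ denote the resulting lists. We write $\ell(\cdot)$ for a linear expression, and $\PP_j$ for a sum of monomials
\[\nabla^{j_1}U*\dots*\nabla^{j_r}U,\qquad r\ge1,\quad j_1+\dots+j_r\le j .\]
In both cases the coefficients are fixed polynomials in $\delta,s,\Omega,\Omega^{-1}$. By Proposition \ref{tensor} and \eqref{conn}, the equations take the form
\begin{equation}\label{system}
\LL\Phi=\ell(\Phi)+\delta^2\PP_0,\qquad\LL F=\delta^2\PP_0,\qquad\LL G=\delta^2\PP_0 .
\end{equation}

\subsection{Commutation Formulae}

The flows of $\Omega e_4$ and $\Omega e_3$ map spheres to spheres, and the derivatives of $\gamma$ along them are $2\Omega\chi$ and $2\Omega\chib$. The variation formula for the Levi-Civita connection and the Gauss equation give, for horizontal $\phi$,
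\begin{equation}\label{comm}
\begin{aligned}
[\Omega\nabla_4,\nabla]\phi&=\Omega\chi*\nabla\phi+\nabla(\Omega\chi)*\phi-\Omega[\alpha^F,\phi],\\
[\Omega\nabla_3,\nabla]\phi&=\Omega\chib*\nabla\phi+\nabla(\Omega\chib)*\phi-\Omega[\ab^F,\phi],\\
[\nabla_1,\nabla_2]\phi&=(R_{1212}+\chi*\chib)*\phi+[\sigma^F,\phi].
\end{aligned}
\end{equation}
The brackets on the right occur only when $\phi$ is Lie algebra valued.

\begin{lemma}\label{commuted}
For $j\ge0$ and $Y\in\{F,G\}$,
\begin{equation}\label{systemj}
\LL\nabla^j\Phi=\ell(\nabla^j\Phi)+\delta^2\PP_j,\qquad
\LL\nabla^jY=\Omega\sum_{p+q=j-1}\nabla^pF*\nabla^qY+\delta^2\PP_j .
\end{equation}
When $Y=F$ and $j=1$, the sum has the form $F*F'$.
\end{lemma}

\begin{proof}
By \eqref{conn} and \eqref{R}, each of $\nabla\Omega$, $\chi$, $\chib$ and $R$ has the form $\eps\PP_0$. Hence \eqref{systemj} follows from \eqref{system} and \eqref{comm} by induction, the sum coming from the brackets. For $Y=F$ and $j=1$, the brackets with $\ab^F$ and $\sigma^F$ contain a factor from $F'$. The bracket with $\alpha^F$ acts only on the $\psi$-part of $F$, which is $F'$.
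\end{proof}

\subsection{Norms}

We shall show that $U$ is bounded, while $F'$ and the angular derivatives of $\Phi$ and $F$ are small. To obtain both facts at once we estimate the list
\begin{equation}\label{X}
X_j=\Big(\delta U,\ \ F',\ \ \big(\nabla^i\Phi,\ \nabla^iF,\ \delta\nabla^iG\big)_{1\le i\le j}\Big).
\end{equation}
The additional copy of $F'$ is included in $\psi$ with $B=0$, so that $\LL$ acts on it as $\Omega\nabla_4$.

For $x\in\mathbb S^2$, let $w_x(\theta)=\exp(-\mathrm{dist}_{\gamma_0}(x,\theta))$. On each sphere we define
\[\|\phi\|_x^2=\int w_x|\phi|^2\,d\mu_\gamma .\]
A $\gamma_0$-disc of radius $r$ has area at most $\pi r^2$. Thus $\|\phi\|_x\lesssim\sup|\phi|$, uniformly in $\eps$, whenever $\gamma\le2\gamma_0$.

\section{Preliminary estimates}

\subsection{Sobolev embedding}

\begin{lemma}\label{sobolev}
Suppose that $\frac12\gamma_0\le\gamma\le2\gamma_0$, and let $\Delta_r(x)$ be the $\gamma_0$-disc of radius $r\le\eps^{-1}$ about $x$. Every horizontal tensor, Lie algebra valued or not, satisfies
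\[|\phi(x)|\lesssim\sum_{i\le2}r^{i-1}\|\nabla^i\phi\|_{L^2(\Delta_r(x))}.\]
In particular, $|\phi(x)|\lesssim\sum_{i\le2}\|\nabla^i\phi\|_x$.
\end{lemma}

\begin{proof}
After rescaling by $r$, the disc is uniformly bi-Lipschitz to the Euclidean unit disc. Apply the scalar embedding $W^{1,4}\subset L^\infty$ to $|\phi|$, and $W^{1,2}\subset L^4$ to $|\phi|$ and $|\nabla\phi|$, using $|\nabla|\phi||\le|\nabla\phi|$. For the last assertion take $r=1$.
\end{proof}

\subsection{Estimates on the initial hypersurfaces}

On $\{v=0\}$, hypothesis 2) gives $\chi=\eps^2s\gamma$, $\chib=0$, $\Psi=0$ and $F=0$. By \eqref{conn}, the only nonzero part of $K$ is $k=-\frac12\eps\gamma$. The tangential derivatives $G_{A\mu\nu}$ and $G_{3\mu\nu}$ vanish, and by \eqref{eF} so does the $\psi$-part of $G_{4\mu\nu}$. Consequently
\begin{equation}\label{datav}
\text{the $\psi$-part of $X_5$ is $O(\delta)$ on $\{v=0\}$.}
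\end{equation}

On $\{s=s_0\}$ the components of $U$ are found by solving ordinary differential equations in a suitable order. The \emph{signature} of a component is its number of indices $3$ minus its number of indices $4$. Its \emph{level} is its signature plus $c$, where
\[c(K)=0,\qquad c(F)=1,\qquad c(\Kb)=c(\Psi)=c(G)=2 .\]
We write $U^{(n)}$ for the components of level $n$. The levels run from $0$ to $4$, with
\[U^{(0)}=(k,\ \Kb_{44},\ \alpha,\ \alpha^F,\ G_{4A4}),\qquad U^{(4)}=(\ab,\ G_{3A3}).\]
In particular, the $\varphi$-part of $U$ has level at most $3$.

\begin{proposition}\label{data}
For data as in Theorem \ref{main1}, we have on $\{s=s_0\}$
\begin{align}
|\nabla^iU^{(n)}|&\lesssim1&&(0\le i\le8-n),\label{d1}\\
|F'|+|\nabla^i\Phi^{(n)}|+|\nabla^iF^{(n)}|&\lesssim\delta^2&&(1\le i\le8-n).\label{d2}
\end{align}
Hence there is $C_0=C_0(\II)$ such that, on $\{s=s_0\}$, $|F|\le C_0$, and both $X_2$ and the $\varphi$-part of $X_5$ are bounded by $C_0\delta$.
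\end{proposition}

\begin{proof}
Since $\Omega=1$ on this hypersurface, \eqref{conn} gives
\begin{equation}\label{lapse}
\Kb_{44}=0,\qquad\Kb_{4A}=-sK_{3A}.
\end{equation}

\emph{Step 1: level zero.} The $(4,A,B)$ component of \eqref{eK} is
\begin{equation}\label{riccati}
\nabla_4k_{AB}=2\eps s\,k_{AC}k_{CB}+\tfrac12\alpha_{AB}+\tfrac14\eps s|\alpha^F|^2\gamma_{AB}.
\end{equation}
Put $\|\phi\|_*=\sum_{i\le10}\eps^{1-i}\|\nabla^i\phi\|_{L^2}$, so that $\|(\hat k,\alpha^F)\|_*\lesssim1$ by \eqref{hyp}. Consider the maximal interval of $v$, starting at $0$, on which $\frac12\gamma_0\le\gamma\le2\gamma_0$ and $\|\tr k\|_*\le1$. There Lemma \ref{sobolev} with $r=\eps^{-1}$ gives
\begin{equation}\label{algebra}
|\nabla^i\phi|\lesssim\eps^i\|\phi\|_*\quad(i\le8),\qquad\|\phi*\phi'\|_*\lesssim\|\phi\|_*\|\phi'\|_* .
\end{equation}
We have $\|\chi\|_*\lesssim\eps$, and so $|\partial_v\gamma|\lesssim\eps$. The trace of \eqref{riccati} does not contain $\alpha$. Commuting it by \eqref{comm} and integrating from $\tr k|_{v=0}=-\eps$ gives $\|\tr k\|_*\lesssim\eps$. The interval is therefore all of $[0,1]$.

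By \eqref{comm} and \eqref{algebra}, for $1\le i\le10$,
\[\|[\nabla_4,\nabla^i]\hat k\|_{L^2}\lesssim\eps^{i},\qquad\|[\nabla_4,\nabla^i]\alpha^F\|_{L^2}\lesssim\eps^{i-2}.\]
The largest terms in the second commutator are the brackets $\nabla^p\alpha^F*\nabla^q\alpha^F$ with $p+q=i-1$. The first bound and \eqref{hyp} give $\|\nabla_4\hat k\|_*\lesssim1$, and then \eqref{riccati} gives $\|\alpha\|_*\lesssim1$. Thus
\begin{equation}\label{level0}
|\nabla^i(k,\alpha,\alpha^F)|\lesssim\eps^i\qquad(i\le8).
\end{equation}
For $Z=\nabla_4\alpha^F$, the second bound and \eqref{hyp} give
\[\|Z\|_{L^2}\lesssim\eps^{-1},\qquad\|\nabla^iZ\|_{L^2}\lesssim1\quad(2\le i\le10).\]
Integration by parts gives $\|\nabla Z\|_{L^2}^2\lesssim\|Z\|_{L^2}\|\nabla^2Z\|_{L^2}\lesssim\eps^{-1}$. Apply Lemma \ref{sobolev} to $Z$ with $r=\eps^{-1/2}$, and to $\nabla^iZ$, $1\le i\le8$, with $r=1$. We obtain $|\nabla^iZ|\lesssim\eps^{-1/2}=\delta^{-2}$ for $0\le i\le8$. Since $G_{4A4}=\delta^2Z_A$ here, \eqref{d1} holds for $n=0$.

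\emph{Step 2: the equations of level $n\ge1$.} Let $Q_n$ denote an expression of type $\PP_0$ in each of whose monomials the levels add up to at most $n$. We claim that each component $Z$ of level $n$ is of one of two kinds.
\begin{itemize}
\item[(a)] It vanishes at $v=0$ and satisfies $\nabla_4Z=\ell(\nabla Z')+Q_n$, where $Z'$ consists of the components of level $n-1$ of the same tensor.
\item[(b)] It equals $\ell(\nabla F^{(n-1)})+Q_n$, where the factors of level $n$ in $Q_n$ are all of kind (a).
\end{itemize}
The components of $K$, $\Psi$ and $F$ of positive level, and $G_{3A3}$, belong to $\psi$ and so have $\nabla_4$ equations. So does $\Kb_{AB}$, by the $(4,A,B)$ component of \eqref{eKb}. These are the components of kind (a). The component $\Kb_{4A}$ is given by \eqref{lapse}. By \eqref{eF}, every remaining component of $G$ is a linear combination of the $G_{A\mu\nu}$ of the same level. These equal $\delta^2\nabla F$ up to Ricci coefficient terms, and so are of kind (b).

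It remains to check the levels. By \eqref{conn}, a Ricci coefficient of signature $m$ is a combination of components of level $m+1$, so we assign it $c=1$. The only nonzero components of $ds$ and $dv$ are $ds(e_3)=dv(e_4)=\Omega^{-1}$. We give them level zero, that is, $c(ds)=-1$ and $c(dv)=1$. Signature is additive under contractions, so every term in the equation for $\nabla_4Z$ has signature $n-c(Z)-1$. It thus suffices that the values of $c$ in each monomial add up to at most $c(Z)+1$. This holds for the Ricci coefficient terms. On the right of \eqref{eK} the sum is $1$. In \eqref{R} it is at most $2$, and on the right of \eqref{eKb}, \eqref{ePsi} and \eqref{eG} it is at most $3$. In the formula for $G_{A\mu\nu}$, the Ricci coefficient terms have sum $2=c(G)$, as required. This proves the claim.

\emph{Step 3: induction on $n$.} The expression $Q_n$ is affine in $U^{(n)}$, and the coefficients of $U^{(n)}$ have level zero. Substituting (b) in (a) gives a linear system of ordinary differential equations in $v$ with zero initial values. Commute it with $\nabla^i$, $i\le8-n$. The first formula in \eqref{comm} introduces only coefficients of level zero. All coefficients and sources are then bounded by the induction hypothesis, and Gr\"onwall's inequality gives \eqref{d1}.

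For $\Phi$ and $F$, Proposition \ref{tensor} and \eqref{conn} show that the equations (a) have the more precise form
\[\nabla_4\Phi^{(n)}=\ell(\nabla\Phi^{(n-1)})+\ell(\Phi^{(0)},\dots,\Phi^{(n)})+\delta^2Q_n,\qquad\nabla_4F^{(n)}=\ell(\nabla F^{(n-1)})+\delta^2Q_n,\]
with $\Kb_{4A}$ eliminated by \eqref{lapse}. Apply $\nabla^i$ to the first equation for $1\le i\le8-n$, and to the second for $0\le i\le8-n$. By \eqref{d1}, the terms coming from $\delta^2Q_n$ and the commutator terms containing $\chi$ are $O(\delta^2)$. The linear terms of lower level are differentiated at least once, so they are $O(\delta^2)$ by induction, starting from \eqref{level0}. The other terms, including the brackets with $\alpha^F$, are linear in the quantities being estimated and have bounded coefficients. Gr\"onwall's inequality gives \eqref{d2}, since $F'=(F^{(1)},F^{(2)})$.
\end{proof}

\subsection{Bootstrap assumptions and estimates on the metric components}

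Consider a smooth solution on a rectangle $\{s_0\le s\le s_1,\ 0\le v\le v_1\}\subset\DD$ which satisfies
\begin{equation}\label{boot}
|X_2|\le M\delta,\qquad|F|\le C_0+1 .
\end{equation}
The constant $M=M(\II)\ge2C_0$ will be fixed later, and $a_0$ is chosen after $M$. Constants which may depend on $M$ are written $C_M$. Note that \eqref{boot} implies $|\nabla^iU|\le M$ for $i\le2$.

\begin{proposition}\label{metric}
If \eqref{boot} holds and $a$ is large, then $\frac12\gamma_0\le\gamma\le2\gamma_0$ and
\[|\Omega-1|+|\nabla\Omega|+|\chi|+|\chib|+|b|\le C_M\eps\le\delta .\]
\end{proposition}

\begin{proof}
By \eqref{conn}, $\partial_v\Omega^{-2}=\eps\Kb_{44}$. Integration from $v=0$ bounds $\Omega-1$, and then \eqref{conn} bounds $\nabla\Omega$ and all Ricci coefficients by $C_M\eps$. We have $\partial_v\gamma=2\Omega\chi$, and $\partial_vb=[\Omega e_4,\Omega e_3]$ is the horizontal part of $\Omega^2(D_4e_3-D_3e_4)$. Integrating these two equations from $v=0$ completes the proof.
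\end{proof}

\section{Energy estimates}

\subsection{The linear estimate}

\begin{proposition}\label{linear}
Assume the conclusions of Proposition \ref{metric}. Let $X=(\varphi,\psi)$ and $X^+=(\varphi^+,\psi^+)$ be lists, each with an operator of the form \eqref{L}, such that
\begin{gather*}
|\LL X|\le\Lambda|X|+f,\qquad|\LL X^+|\le\Lambda|X^+|+f,\\
|\varphi|+|\nabla\varphi|\le\Lambda|\varphi^+|,\qquad|\psi|+|\nabla\psi|\le\Lambda|\psi^+| .
\end{gather*}
Fix $x\in\mathbb S^2$. Suppose that $\|\varphi^+\|_x\le E$ on $\{s=s_0\}$, that $\|\psi^+\|_x\le E$ on $\{v=0\}$, and that $\|f\|_x\le E$ on every sphere. Then $\|X\|_x\le CE$ on every sphere of the rectangle, where $C$ depends only on $\Lambda$ and the matrices $B$.
\end{proposition}

\begin{proof}
For any function $h$,
\[\partial_s\int h\,d\mu_\gamma=\int\Omega(e_3h+\tr\chib\,h)\,d\mu_\gamma,\qquad\partial_v\int h\,d\mu_\gamma=\int\Omega(e_4h+\tr\chi\,h)\,d\mu_\gamma .\]
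The Lipschitz weight satisfies $e_4w_x=0$ and $|e_3w_x|+|\nabla w_x|\lesssim w_x$. In $\partial_s\|\varphi^+\|_x^2+\partial_v\|\psi^+\|_x^2$, the angular derivatives in \eqref{L} combine to
\[2\int w_x\Omega\,\nabla_A\langle\varphi^+,B^A\psi^+\rangle\,d\mu_\gamma=-2\int\nabla_A(w_x\Omega)\,\langle\varphi^+,B^A\psi^+\rangle\,d\mu_\gamma .\]
Therefore
\[\partial_s\|\varphi^+\|_x^2+\partial_v\|\psi^+\|_x^2\le C\big(\|\varphi^+\|_x^2+\|\psi^+\|_x^2+E^2\big).\]
Multiply by $e^{-C(s+v)}$ and integrate over $[s_0,s]\times[0,v]$. Since $0<s+v\le5$, this yields
\begin{equation}\label{flux}
\int_0^v\|\varphi^+\|_x^2(s,v')\,dv'+\int_{s_0}^s\|\psi^+\|_x^2(s',v)\,ds'\le CE^2 .
\end{equation}
For $X$ we do not integrate by parts, and instead bound the angular derivatives by $X^+$:
\[\partial_s\|\varphi\|_x^2\le C\big(\|\varphi\|_x^2+\|\psi^+\|_x^2+E^2\big),\qquad\partial_v\|\psi\|_x^2\le C\big(\|\psi\|_x^2+\|\varphi^+\|_x^2+E^2\big).\]
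Gr\"onwall's inequality and \eqref{flux} give the result.
\end{proof}

\subsection{Closing the bootstrap argument}

\begin{proposition}\label{close}
There is $M=M(\II)$ such that, for $a\ge a_0(\II)$, the assumptions \eqref{boot} imply
\[|X_2|\le\tfrac12M\delta,\qquad|F|\le C_0+\tfrac12 .\]
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{key}
|\LL X_j|\le\Lambda|X_j|\qquad(j=4,5),
\end{equation}
with $\Lambda$ independent of $M$. We may assume $M\delta\le1$, so that \eqref{boot} gives
\begin{equation}\label{low}
|\nabla^iF|\le C_0+1,\qquad|\delta\nabla^iG|\le1\qquad(i\le2).
\end{equation}
By Lemma \ref{commuted}, there are four types of terms in $\LL X_j$.
\begin{enumerate}
\item \emph{The terms $\delta^2\PP_j$.} Since $j\le5$, at most one factor of a monomial has more than two derivatives. These terms are thus bounded by
\[C_M\delta^2\sum_{i\le j}|\nabla^iU|\le C_M\delta|X_j|\le|X_j|.\]
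\item \emph{The linear terms.} These are $\ell(\delta\Phi)$, $\ell(\nabla^i\Phi)$ with $1\le i\le j$, and $\ell(\nabla F)$ in the equation for the additional copy of $F'$. Each argument is an entry of $X_j$.
\item \emph{The terms $\nabla^pF*\nabla^qF$ with $p+q\le j-1$.} If $p=q=0$, one factor is $F'$, an entry of $X_j$. Otherwise a factor with the most derivatives is an entry of $X_j$. In both cases the other factor obeys \eqref{low}.
\item \emph{The terms $\nabla^pF*\delta\nabla^qG$ with $p+q\le j-1$.} If $p\le2$, the first factor obeys \eqref{low} and the second is an entry of $X_j$. If $p\ge3$, the roles are reversed.
\end{enumerate}
This proves \eqref{key}.

Apply Proposition \ref{linear} with $X=X_4$, $X^+=X_5$ and $f=0$. The comparison between the two lists holds by \eqref{X}, because $\nabla F'$ is the $\psi$-part of $\nabla F$. By \eqref{datav} and Proposition \ref{data}, we may take $E=C\delta$ for every $x$. Lemma \ref{sobolev} now gives
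\[|X_2(x)|\lesssim\|X_4\|_x\lesssim\delta .\]
Thus $|X_2|\le C_1\delta$ with $C_1$ independent of $M$, and we fix $M=2\max(C_0,C_1)$.

Finally, the equation for $\alpha^F$ gives $|\nabla_3\alpha^F|\lesssim|\nabla F|+\delta^2\lesssim\delta$. Integrating along $\Omega e_3$ from $\{s=s_0\}$ and using $|F'|\lesssim\delta$, we obtain $|F|\le C_0+C\delta\le C_0+\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

What remains is the usual continuation argument, as in \cite{Chr,Luk}. We use the classical local theory in the following form. Part (i) is Rendall's theorem \cite{Ren}; see \cite{DT} for the Yang--Mills coupling. For part (ii), see \cite{CB}.

\begin{theorem}[Local theory]\label{local}
Smooth data for \eqref{EYM} which satisfy the constraints have a smooth local development in each of the following cases:
\begin{itemize}
\item[(i)] the data lie on two null hypersurfaces meeting transversally in a spacelike sphere, and the development lies to their future, near that sphere;
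\item[(ii)] the data lie on a spacelike hypersurface.
\end{itemize}
In the domain of dependence, the development is unique up to diffeomorphisms and gauge transformations.
\end{theorem}

We also recall from the construction in (i) that the higher transversal derivatives of a solution along a null hypersurface obey linear transport equations. In particular, all derivatives of $U$ on our two compact initial hypersurfaces are determined by the data and are bounded.

Let $\DD_t=\DD\cap\{s+v\le t\}$. By Theorem \ref{local}(i) and Proposition \ref{data}, a solution satisfying \eqref{boot} exists on $\DD_t$ for some $t>s_0$. Let $t_*\le5$ be the supremum of such $t$. Each $\DD_t$ is a union of rectangles, so Proposition \ref{close} applies for $s+v<t_*$. We show that all derivatives of the solution are bounded there. In this step, constants may depend on $a$, on the data and on the order of differentiation.

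\emph{Angular derivatives.} Put $U_j=(\nabla^iU)_{i\le j}$. Suppose that $m\ge6$ and that $U_{m-2}$ is uniformly bounded in $L^2$ of the spheres. For $m=6$ this was shown in the proof of Proposition \ref{close}. Consider a monomial in \eqref{systemj} with $j\le m$. If one factor has at least $m-2$ derivatives, the others have at most two and are bounded. Otherwise every factor is bounded in $H^1$, and hence in every $L^q$ with $q<\infty$. Thus
\[|\LL U_j|\le\Lambda|U_j|+f\qquad(j=m-1,\ m),\]
with $f$ uniformly bounded in $L^2$. Proposition \ref{linear} bounds $U_{m-1}$ in $L^2$. By induction and Lemma \ref{sobolev}, all angular derivatives of $U$ are bounded.

\emph{Null derivatives.} Let $V_m$ be the list of $m$-fold derivatives of $U$ with respect to $\Omega\nabla_3$ and $\Omega\nabla_4$. Suppose that all angular derivatives of $V_0,\dots,V_{m-1}$ are bounded. Commute \eqref{system}, using \eqref{conn}, \eqref{comm} and
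\[[\Omega\nabla_3,\Omega\nabla_4]\phi=\PP_0*\nabla\phi+\PP_0*\phi .\]
Each commutator removes a null derivative. Hence $\LL V_m$ is affine in $V_m$, with coefficients whose angular derivatives are all bounded. It follows that $|\LL\nabla^jV_m|\le C(1+\sum_{i\le j}|\nabla^iV_m|)$ for every $j$. Proposition \ref{linear} and Lemma \ref{sobolev} bound all angular derivatives of $V_m$.

\emph{The metric and the connection.} Choose local frames with $\nabla_4e_A=0$, and the Yang--Mills gauge with $A(\partial_v)=0$ and $A=0$ on $\{v=0\}$. Then
\[\partial_v\Omega^{-2}=\eps\Kb_{44},\qquad[\partial_v,e_A]=-\Omega\chi_{AB}e_B,\qquad\partial_vb=(\PP_0)^Ae_A,\qquad\partial_vA_\mu=F(\partial_v,\partial_\mu).\]
The connection form of the horizontal frame obeys the analogue of the last equation, with a curvature of type $\PP_0$. Coordinate derivatives of $U$ of order $m$ are controlled by covariant derivatives of $U$ and by coordinate derivatives of these quantities of order less than $m$. Integration in $v$ and induction on $m$ therefore bound all coordinate derivatives of $g$ and $A$. By Proposition \ref{metric} the metric stays non-degenerate. The solution thus extends smoothly to $\DD_{t_*}$, and so does $\pg$, because $s\ge s_0>0$.

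\emph{Extension.} Suppose that $t_*<5$. The slice $\{s+v=t_*\}$ is spacelike, and we develop it by Theorem \ref{local}(ii). At a boundary sphere lying on an initial hypersurface, Theorem \ref{local}(i) fills the wedge between that hypersurface and the null boundary of the development. The pieces join smoothly, since their transversal derivatives along the common boundary satisfy the same transport equations with the same initial values. The double null coordinates extend locally by the method of characteristics. We obtain a solution on $\DD_t$ for some $t>t_*$. By Proposition \ref{close} and continuity, it satisfies \eqref{boot} if $t$ is close to $t_*$. This is a contradiction.

Hence $t_*=5$ and the solution exists on $\DD$. Uniqueness follows from local uniqueness along the same slices. \qed

\section{The formation of a trapped surface}

\begin{proof}[Proof of Theorem \ref{main2}]
We now know that, throughout $\DD$,
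\begin{equation}\label{final}
|U|\lesssim1,\qquad|\nabla\Phi|+|\nabla F|+|\nabla_3\alpha^F|+|\Omega-1|+|b|+|\chib|\lesssim\delta .
\end{equation}
The $(3,A,B)$ component of \eqref{eK} reads
\[\nabla_3k_{AB}=\nabla_AK_{3B}-\frac1{2\Omega}\Psi_{3AB4}+O(\eps).\]
The tensor $\Psi_{3AB4}$ is a combination of $\rho\gamma_{AB}$ and $\sigma$ times the area form, so its symmetric trace-free part vanishes. Hence $|\nabla_3\hat k|\lesssim\delta$.

Let $\mathcal E=4|\hat k|^2+|\alpha^F|^2$. By \eqref{final} and \eqref{dictionary},
\[\partial_s\mathcal E=\Omega e_3\mathcal E-b\cdot\nabla\mathcal E=O(\delta),\qquad|u|^2\big(|\hat\pchi|^2+|\pal|^2\big)=a\big(\mathcal E+O(\delta)\big).\]
Since $s$ ranges over an interval of length at most $4$, hypothesis 3) implies, for every $\theta$,
\[\int_0^1\big(|\hat\pchi|^2+|\pal|^2\big)(-a/4,\ub,\theta)\,d\ub\ge\frac{16}a(1-C\delta).\]
The Raychaudhuri equation of $\pg$ is
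\[\partial_{\ub}(\Omega^{-1}\tr\pchi)=-\tfrac12(\tr\pchi)^2-|\hat\pchi|^2-|\pal|^2,\]
and $\Omega^{-1}\tr\pchi=8/a$ on $S_{-a/4,0}$. On $S_{-a/4,1}$ we therefore have
\[\Omega^{-1}\tr\pchi\le\frac8a-\frac{16}a(1-C\delta)<0 .\]
The physical area element is $(\eps s)^{-2}d\mu_\gamma$. At $s=4$, its logarithmic derivative along the future incoming null vector $\Omega e_3$ is
\[\Omega\tr\chib-\frac2s=-\frac12+O(\delta)<0 .\]
Thus $\tr\underline\pchi<0$ as well, and $S_{-a/4,1}$ is trapped.
\end{proof}

\section{Concluding Remarks}

The position $u_\infty$ of the initial cone enters only through the endpoint $s_0\in(0,4)$, and the coefficients of \eqref{system} are polynomial in $s$. This is why $a_0$ and the bounds \eqref{final} are independent of $u_\infty$. Decay rates for the physical fields follow by undoing \eqref{scaling}. We have not tried to recover the powers of $a$ in the intermediate estimates of \cite{AMY}, which the two theorems do not require.

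Semisimplicity of the structure group was not used. The same proof therefore covers the Einstein--Maxwell system and, with $F=0$, the vacuum equations.

\end{document}
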